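\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Kn}{\mathrm{K3}^{[n]}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Which manifolds cover an Enriques manifold]
{Which Manifolds of $\Kn$-Type Cover an Enriques Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Sert\"oz's classification of the singular K3 surfaces covering an Enriques surface to hyperk\"ahler manifolds of $\Kn$-type. For every odd $n$, the transcendental lattices of rank two that occur are exactly those on his list. For an individual manifold of maximal Picard number, taken up to birational equivalence, a parity condition decides the question with finitely many exceptions in each dimension. In dimension six there are exactly nine exceptions.
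\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a singular K3 surface, that is, a complex K3 surface of Picard number $20$, and let
\begin{equation}\label{eq:T}
\begin{pmatrix} 2a & c\\ c & 2b\end{pmatrix}
\end{equation}
be a Gram matrix of its transcendental lattice $T$. Sert\"oz \cite{sertoz} proved that $S$ covers an Enriques surface if and only if
\begin{equation}\label{eq:S}
abc \text{ is even and } T\not\cong\la2\ra\oplus\la2j\ra \text{ for } j=1,2,4 .
\end{equation}

We write $U$ for the hyperbolic plane, $I_{p,q}$ for the diagonal unimodular lattice of signature $(p,q)$, and $I_p=I_{p,0}$. Root lattices are positive definite. Put
\[ E=U\oplus E_8(-1),\qquad \Lambda^-=U\oplus E(2),\qquad \Omega=U\oplus\Lambda^- . \]
Sert\"oz's proof rests on Keum's criterion \cite{keum}, which asks for a primitive embedding $T\to\Lambda^-$ with no vector of square $-2$ in the complement. Other Picard numbers were treated by Ohashi \cite{ohashi} and Lee \cite{lee}. Brandhorst, Sonel and Veniani \cite{bsv} then treated all of them, and showed that the condition on the complement excludes only finitely many lattices.

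K3 surfaces are the case $n=1$ of the hyperk\"ahler manifolds of $\Kn$-type, the deformations of the Hilbert scheme $S^{[n]}$. The quotient of such a manifold $X$ by a fixed point free involution is an Enriques manifold \cite{bns,os}. We say that $X$ \emph{covers an Enriques manifold} if it has such an involution. We say that it \emph{birationally covers} one if a hyperk\"ahler manifold birational to $X$ does. Our first result extends Sert\"oz's theorem to all dimensions.

\begin{theorem}\label{thm:1}
Let $S$ be a singular K3 surface with transcendental lattice $T$ as in \eqref{eq:T}, and let $n\geq1$. The following are equivalent.\\
{\bf (i)} Some manifold of $\Kn$-type with transcendental lattice $T$ covers an Enriques manifold.\\
{\bf (ii)} $S^{[n]}$ covers an Enriques manifold.\\
{\bf (iii)} $n$ is odd and \eqref{eq:S} holds.
\end{theorem}

For $n>1$ the transcendental lattice $T_X$ no longer determines $X$, even birationally. By Markman \cite[\S9]{markman}, $H^2(X,\Zz)$ is canonically the orthogonal complement of a primitive vector $v$ of square $2n-2$ in a lattice $\Lambda_X$ isomorphic to $\Lambda=U^4\oplus E_8(-1)^2$. Let $Q_X$ be the saturation of $T_X\oplus\Zz v$ in $\Lambda_X$, and put
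\[ m=[Q_X:T_X\oplus\Zz v]. \]
If $X$ has the maximal Picard number $21$, then $Q_X$ is positive definite of rank three. For odd $n$ we then call $Q_X$ \emph{blocked} if $x^2\equiv2\pmod4$ for every $x\in Q_X$ outside $\Zz v+2Q_X$. When $m=1$ this says that $abc$ is odd.

\begin{theorem}\label{thm:2}
Let $n\geq3$ be odd, and let $X$ be of $\Kn$-type with Picard number $21$ and with $T_X$ as in \eqref{eq:T}. If $Q_X$ is blocked, then $X$ does not birationally cover an Enriques manifold. Suppose that $Q_X$ is not blocked.\\
{\bf I } If $n=3$, then $X$ birationally covers an Enriques manifold if and only if it lies outside the nine birational classes with $T_X\cong\la2a\ra\oplus\la2b\ra$ and
\[
\begin{array}{ll}
m=1, & (2a,2b)=(2,2),\ (2,4),\ (2,8);\\
m=2, & (2a,2b)=(2,4),\ (2,10),\ (2,26),\ (4,6),\ (6,6);\\
m=4, & (2a,2b)=(4,6).
\end{array}
\]
{\bf II } If $\det Q_X\geq\bigl(\frac{n+7}{2}\bigr)^{13}$, then $X$ birationally covers an Enriques manifold.\\
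{\bf III } If $n>2^{21}\det T_X$, then $X$ birationally covers an Enriques manifold if and only if either $m=1$ and \eqref{eq:S} holds, or $m=2$, $a$ and $b$ are even and $c\equiv2\pmod 4$.
\end{theorem}

The finiteness theorem of \cite{bsv} also extends, for all Picard numbers. Call an embedding $Q_X\to\Omega$ \emph{admissible} if it is primitive and $v\cdot\Omega=\Zz$.

\begin{theorem}\label{thm:3}
Fix an odd $n\geq3$, and let $X$ be projective of $\Kn$-type. If $X$ birationally covers an Enriques manifold, then $Q_X$ has an admissible embedding. The converse holds outside finitely many isometry classes of pairs $(Q_X,v)$.
\end{theorem}

For $n\geq5$ we do not list the exceptions lying between the ranges {\bf II} and {\bf III}, although Proposition~\ref{prop:crit} decides each case. At the end of the paper we show that the number of exceptions is unbounded as $n$ varies. We also show that $S^{[n]}$ can birationally cover an Enriques manifold when $S$ has Picard number $15$ and covers no Enriques surface.

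We need a substitute for Keum's criterion. Macr\`i and Mongardi \cite{mm} recently studied free involutions in $\Kn$-type. From their paper we take a restriction on the rank of the invariant lattice, the use of twisted sheaves, and the idea of finding fixed points in exceptional loci. The third example in \S\ref{sec:ex} moves in an eleven-dimensional family, which \cite[Theorem~1.1(b)]{mm} as stated does not allow. We therefore prove the criterion without using that theorem. As in \cite{sertoz}, the hardest lattices are handled by Vinberg's method \cite{vinberg}. The only computer-assisted input is the count of idoneal genera in \cite{bsv}, which is used for {\bf I}.

\section{Parities in the Extended Transcendental Lattice}

If $X$ has a free involution, then $\chi(\mathcal O_X)=n+1$ is even. So from now on $n=2k+1\geq3$ and $v^2=4k$. We write $T$ and $Q$ for $T_X$ and $Q_X$. For discriminant forms we refer to \cite{nikulin}, and for the definite unimodular lattices of rank at most $16$ to \cite[Ch.~16]{cs}.

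In an even lattice containing $v$, a \emph{wall vector} is a vector $\alpha\neq0$ with
\[ \alpha^2\geq-2,\qquad |\alpha\cdot v|\leq2k . \]
Given an admissible embedding, we put $H=T^\perp$ and $K=Q^\perp$ in $\Omega$. Then $H$ is hyperbolic and contains $v$, and $K$ is negative definite.

On an even lattice let $q(x)=x^2/2 \bmod 2$. On $\Omega$ this form factors through $\bar\Omega=\Omega/2\Omega^\vee$, which is a sum of two hyperbolic planes over $\mathbb F_2$. Under an admissible embedding, $v$ has a nonzero image $\bar v\in\bar\Omega$ with $q(\bar v)=0$.

\begin{lemma}\label{lem:std}
Let $Q$ have rank three. It has an admissible embedding if and only if it is not blocked. More precisely, each $w\in Q$ outside $\Zz v+2Q$ with $q(w)=0$ gives an admissible embedding with
\[ K\cong Q_w(-1)\oplus E_8(-2),\qquad Q_w=\{y\in Q: y\cdot w \text{ is even}\}. \]
For this embedding, $H$ is the orthogonal sum of $E_8(-2)$ and the lattice of pairs $(\theta,y)\in(\Qq v\cap Q^\vee)\times Q$ with $(y-\theta)\cdot w$ even, where
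\[ (\theta,y)^2=\theta^2-(y-\theta)^2,\qquad (\theta,y)\cdot v=\theta\cdot v . \]
\end{lemma}

\begin{proof}
If $Q$ is blocked, then $Q/2Q$ is the orthogonal sum of the line spanned by $v$ and an anisotropic plane. Under an embedding this plane injects into $\bar\Omega$, and its complement there is again anisotropic. This forces $\bar v=0$.

Now let $w$ be given. Changing it modulo $2Q$, we get a basis $w_1=v$, $w_2$, $w_3=w$ of $Q$. Define a bilinear form $B$ by letting $B(w_i,w_j)$ be $w_i\cdot w_j$, $w_i^2/2$ or $0$ according as $i>j$, $i=j$ or $i<j$. Then $2B(x,x)=x^2$ and $B(x,w)$ is even for all $x$. The pairs $(x,\xi)\in Q\oplus\mathrm{Hom}(Q,\Zz)$ with $\xi(w)$ even, with square $2\xi(x)$, form the lattice $U\oplus U\oplus U(2)$. The map $x\mapsto(x,B(x,\cdot))$ is an admissible embedding into this summand of $\Omega$. A pair $(y,\eta)$ is orthogonal to $T$ exactly when $\eta=\theta-B(\cdot,y)$ with $\theta\in\Qq v\cap Q^\vee$. Then $\eta(w)\equiv(y-\theta)\cdot w\pmod 2$, and the formulas follow.
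\end{proof}

For this embedding, $H$ has a wall vector if and only if some pair $(\theta,y)$ is one.

\begin{lemma}\label{lem:odd}
Let $Q\to\Omega$ be admissible.\\
{\rm(a)} If $T$ is given by \eqref{eq:T}, then $abc$ is even.\\
{\rm(b)} If $s\in T$ and $q(s)=1$, then $\Omega'=\{x\in\Omega: x\cdot s \text{ and } x\cdot v\text{ are even}\}$ is isomorphic to $I_{3,11}(2)$. Its image in $\bar\Omega$ is spanned by $\bar s$ and $\bar v$.
\end{lemma}

\begin{proof}
If $abc$ were odd, the anisotropic plane $T/2T$ would map isometrically to the hyperbolic plane $\bar v^\perp/\bar v$. In (b), the span of $\bar s$ and $\bar v$ is its own orthogonal complement. So $\Omega'$ has index $4$, its determinant is $\pm2^{14}$, and all its inner products are even. It contains $s$, so $\Omega'(\frac12)$ is odd and unimodular.
\end{proof}

\begin{lemma}\label{lem:genus}
In an admissible embedding, $K$ may be replaced by any lattice of its genus without changing the ideal $v\cdot H$.
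\end{lemma}

\begin{proof}
The lattices in the genus are the $\gamma K$, where $\gamma$ is an isometry of $K$ over the finite adeles. Extend $\gamma$ by the identity on $Q$. The lattice $\gamma\Omega$ is isomorphic to $\Omega$, which is unique in its genus, and $Q\subset\gamma\Omega$ is the required embedding.
\end{proof}

\section{A Criterion for Free Involutions}

We use three lattices, each with a distinguished vector $v$ of square $4k$:
\[ \Omega_1=\Lambda^-\oplus\Zz v,\quad
\Omega_2=\bigl((U\oplus E)(2)\oplus\Zz v\bigr)+\Zz\,\tfrac{t+v}2,\quad
\Omega_3=\Omega . \]
In $\Omega_2$, the vector $t\in(U\oplus E)(2)$ is not divisible by $2$ and $t^2+4k\equiv0\pmod8$. In $\Omega_3$ we require $v\cdot\Omega=\Zz$. These choices are unique up to isometry. For $\Omega_3$ this is Eichler's criterion. For $\Omega_2$ it holds because the isometries of $U\oplus E$, like those of $E$, are transitive on the nonzero classes modulo $2$ with a given value of $q$.

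Both $\Omega_1$ and $\Omega_2$ embed primitively in $\Omega_3$, preserving $v$. For $\Omega_2$, take $t=e+kf$ in a standard basis $e,f$ of $U(2)$. Then $f$ and $(t+v)/2$ span a copy of $U$, and $\Omega_2=\Lambda^-\oplus\Zz(v-2kf)$. Now embed the last summand primitively in $U$.

\begin{proposition}\label{prop:crit}
A projective manifold $X$ of $\Kn$-type birationally covers an Enriques manifold if and only if, for some $i$, there is a primitive embedding $Q_X\to\Omega_i$ preserving $v$ such that $T_X^\perp$ contains no wall vector.
\end{proposition}

Give $\Lambda_X$ the Hodge structure in which $v$ is algebraic. We use the surjectivity of the period map and the following facts.

(a) Two manifolds of $\Kn$-type are birational if and only if there is a Hodge isometry $\Lambda_X\to\Lambda_{X'}$ taking $v$ to $\pm v$. The monodromy operators are the orientation preserving isometries of $H^2(X,\Zz)$ that extend to $\Lambda_X$. A Hodge monodromy operator fixing an ample class is induced by an automorphism, and a birational map is determined by its action on $H^2$. See \cite{markman} and \cite[\S3]{mm}.

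(b) The hyperplanes orthogonal to the algebraic wall vectors of $\Lambda_X$ cut the positive cone of $\NS(X)_\Rr$ into chambers. The ample cone is a chamber, and every chamber is carried by a Hodge monodromy operator to the ample cone of a birational model \cite{bht,markman,mongardi}.

(c) For involutions of smooth projective varieties, having a fixed point is an equivariant birational invariant \cite[Proposition~A.2]{ry}.

\subsection{Three examples}\label{sec:ex}
For each $i$ we give a free involution whose invariant lattice $L_i\subset H^2$ contains $E(2)$ and has complement $\Omega_i$ in $\Lambda$. Let $S$ be the cover of a very general Enriques surface $Y$, with involution $\iota$. Then $\NS(S)=E(2)$ and $T_S=\Lambda^-$.

The first example is the involution induced on $S^{[n]}$, which is free because $n$ is odd \cite{os}.

The second follows the twisted construction of \cite{mm}. Let $e,f$ be the standard basis of $U\subset T_S$. The B-fields $e/2$ and $f/2$ define distinct nonzero Brauer classes on $S$. As $\mathrm{Br}(Y)=\Zz/2$, one of them, say that of $e/2$, does not come from $Y$. The algebraic part of the twisted Mukai lattice is
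\[ M=\NS(S)\oplus\la(2,e,0),(0,0,1)\ra\cong(U\oplus E)(2). \]
There are no twisted sheaves of rank one, so all torsion free twisted sheaves with vector $v=(2,e,-k)$ are stable. Their moduli space is of $\Kn$-type \cite{yoshioka}. Pulling back by $\iota$ preserves the Brauer class and acts on the Mukai lattice by $\exp(e)\circ\iota^*$, see \cite{hs}. This map is $1$ on $M$ and $-1$ on $M^\perp\cong M$. So we obtain an involution of the moduli space, and its lattice is $\Omega_2$ because $v/2\in M^\vee$.

If $F$ were a fixed point, the Azumaya algebra $\mathcal E nd(F^{\vee\vee})$ would be isomorphic to its pullback by $\iota$. This algebra has no nontrivial automorphism, since $F^{\vee\vee}$ is simple and $\mathrm{Pic}(S)$ is torsion free. It would therefore descend to $Y$, contrary to the choice of $e$.

For the third example we smooth the symmetric product $Z=S^{(n)}$, on which $\iota$ acts freely. Equivariant smoothings of this kind are used for other involutions in \cite{fmos}. Let $2\delta$ be the exceptional class of $\pi:S^{[n]}\to Z$. By \cite{namikawa,galois}, $\pi$ extends to birational morphisms $\pi_\tau:X_\tau\to Z_{p(\tau)}$ between the fibres of the Kuranishi families. Here $p:\mathrm{Def}(S^{[n]})\to\mathrm{Def}(Z)$ is the quotient by the reflection in $\delta$, acting on periods. Neither $S^{[n]}$ nor $Z$ has vector fields, so $\iota$ acts compatibly on both families.

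Take $\tau$ near $0$ with a very general period in $(\Lambda^-\oplus\Zz\delta)_\Cc$. Then $\iota$ and the reflection have the same effect on $\tau$. Hence $\iota$ acts on $Z_{p(\tau)}$, and it acts freely because freeness is an open condition. A curve contracted by $\pi_\tau$ would be orthogonal to $\pi^*H^2(Z,\Qq)=\delta^\perp$, but $\delta$ is not algebraic on the projective manifold $X_\tau$. As $Z_{p(\tau)}$ is normal, $\pi_\tau$ is an isomorphism. The resulting involution of $X_\tau$ acts as $\iota^*$ on $\delta^\perp$ and preserves the period line, so it sends $\delta$ to $-\delta$. Its invariant lattice is $E(2)$, with complement $\Omega_3$.

\subsection{The condition is sufficient}
Identify $\Lambda$ with the lattice of the $i$-th example, and let $g$ be the action of its involution. Suppose that $Q_X\to\Omega_i$ is as in the proposition. The complement of $Q_X$ in $\Lambda$ is hyperbolic and contains $E(2)$. So its discriminant group has length at most its rank minus two at odd primes. If the length at $2$ equals the rank, then it has $U(2)$ as an orthogonal summand. By \cite[Theorem~1.14.2]{nikulin} the embedding extends to an isometry $\Lambda_X\to\Lambda$.

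Let $D$ be the period domain of $v^\perp\cap\Omega_i$. Remove from it the locally finite union of hyperplanes orthogonal to wall vectors of $\Omega_i$, and call the rest $D^\circ$. The period of $X$ lies in $D^\circ$. By a marked pair we mean a manifold $X'$ with an involution and an isometry $\Lambda_{X'}\to\Lambda$ taking $v$ to $\pm v$ and the involution to $g$. For $\omega\in D^\circ$ the lattice $L_i$ lies in no wall, so it meets a chamber. By (a) and (b), every manifold with period $\omega$ is then birational to a marked pair with period $\omega$.

If $\omega$ is very general, then $g$ is $1$ on $\NS$ and $-1$ on the transcendental lattice. So two marked pairs with period $\omega$ are equivariantly birational, and by (c) both or neither are free. The small deformations of any marked pair fill a neighbourhood of its period, and all or none of them are free. Hence freeness depends only on the period and is locally constant on $D^\circ$. The two components of $D^\circ$ contain the periods of the example and of its complex conjugate. Thus all marked pairs are free.

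\subsection{The condition is necessary}

\begin{lemma}\label{lem:fix}
Let $X$ be projective of Picard number at least $5$, with an involution acting trivially on $\NS(X)$. Suppose that $\alpha\in\Lambda_X$ is algebraic, $\alpha^2=-2$, and $\Zz\alpha+\Zz v$ is primitive. If $\alpha\cdot v=2k$, or if $\alpha\cdot v=2k-2$ and $k\geq4$, then the involution has a fixed point.
\end{lemma}

\begin{proof}
Put $\mathcal H=\Zz\alpha+\Zz v$ and $\beta=v-\alpha$. Then $\beta^2=\mp2$ in the two cases, and $\mathcal H$ is hyperbolic without isotropic vectors. The projection of $\alpha$ to $v^\perp$ has square at most $-k$, while that of a wall vector has square at least $-k-2>-4k$. So the wall vectors of $\mathcal H$ are $\pm\alpha$, together with $\pm\beta$ in the first case. Suppose that $v$ is a sum of two or more nonzero vectors $x\in\mathcal H$ with $x^2\geq-2$ and $x\cdot v\geq0$. All but at most one of them are wall vectors, and it follows that the sum is $\alpha+\beta$.

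Since $\NS(X)$ has an isotropic vector, $\Lambda_X$ is the Mukai lattice of a twisted K3 surface \cite[\S2]{huy}. We apply \cite[\S\S2, 5, 6, 9]{bm}. Take a generic stability condition $\sigma_0$ on a potential wall associated with $\mathcal H$, and a nearby generic $\sigma_+$. After spherical reflections in $\mathcal H$, we may assume that $v$ has nonnegative product with all effective classes of $\mathcal H$. The moduli space $X'=M_{\sigma_+}(v)$ is birational to $X$.

By the first paragraph, the $\sigma_0$-semistable objects of class $\alpha$ or $\beta$ are stable, and the strictly $\sigma_0$-semistable objects in $X'$ are their nonsplit extensions in the order prescribed by $\sigma_+$. The normalization of this locus is a $\mathbb P^{\alpha\cdot\beta-1}$-bundle over $M_{\sigma_0}(\beta)$. The base is a point or a hyperk\"ahler fourfold, so the bundle has $\chi(\mathcal O)=1$ or $3$ and admits no free involution. The locus is the union of the curves of degree zero for the nef class attached to $\sigma_0$. Our involution acts trivially on $\NS$, so it is regular on $X'$ and preserves this locus. Now apply (c).
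\end{proof}

Let $X$ have a free involution. By the holomorphic Lefschetz formula it is antisymplectic. Its invariant lattice $L\subset\NS(X)$ contains an ample class, so by (b) no algebraic wall vector lies in $L^\perp\supset Q_X$. It remains to show that $L^\perp$ is one of the $\Omega_i$. For this we may deform the pair and assume $\NS(X)=L$.

The Lefschetz formula for the cotangent bundle shows that $L$ has rank $10$ or $11$ \cite[Proposition~3.5]{mm}. The involution extends to an involution $g$ of $\Lambda_X$ with $gv=\pm v$. Its invariant lattice $M$ is $2$-elementary, and $L=M\cap v^\perp$.

We claim that $q$ vanishes on $L$. A line bundle with class $x\in L$ descends to the quotient, so its Euler characteristic $\binom{x^2/2+n+1}{n}$ is even. This polynomial equals $1$ at $x^2=-2$, so by continuity $L\otimes\Zz_2$ does not represent $-2$. Since $M$ is $2$-elementary, $2(L^\vee/L)$ is cyclic. Hence
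\[ L\otimes\Zz_2=J_0\oplus J_1(2)\oplus J_2(4), \]
with $J_0,J_1$ unimodular and $J_2$ integral of rank at most one. A nonzero even unimodular $\Zz_2$-lattice represents $-2$, so $J_0=0$. An odd one of rank at least $9$ represents $-1$, so $J_1$ is even. This proves the claim.

Suppose that $gv=-v$. Then $M=L$, and $L(\frac12)$ is even, unimodular and hyperbolic. So $L\cong E(2)$ and $L^\perp\cong\Omega$. If $v\cdot\Omega=2\Zz$, then $\alpha=(v+z)/2$ lies in $\Lambda_X$ for all $z$ in some nonzero class of $L/2L$, and $z^2\equiv-4k\pmod8$. This class contains a primitive $z$ with $z^2=-4k-8$. Then $\alpha^2=-2$, $\alpha\cdot v=2k$, and $\Zz\alpha+\Zz v$ is primitive, which contradicts Lemma~\ref{lem:fix}. Therefore $L^\perp=\Omega_3$.

Suppose that $gv=v$. Then $M$ has signature $(2,9)$ or $(2,10)$. On $M/2M$ we have $q=\lambda\mu$ for linear forms $\lambda$ and $\mu$, where $\ker\lambda=L/2L$.

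If $\mu\neq0,\lambda$, then $q$ vanishes on the radical $2M^\vee/2M$, which has codimension two. So the discriminant form of $M$ takes integer values, and \cite[Theorem~3.6.2]{nikulin} gives $M\cong M^\perp\cong\Lambda^-$. If $v/2$ were in $M^\vee$, it would induce $\lambda$. As $\lambda$ vanishes on $2M^\vee$, this would give $v\in2M$. Hence $M^\perp\oplus\Zz v$ is primitive and $L^\perp=\Omega_1$.

If $\mu=0$, then $M(\frac12)$ is even and unimodular. So $M\cong M^\perp\cong(U\oplus E)(2)$ and $L^\perp=\Omega_2$.

If $\mu=\lambda$, then $M(\frac12)$ is odd and unimodular, and $v$ is a characteristic vector of square $2k$ in it. So the signature is $(2,10)$ and $4\mid k$. In a unimodular lattice with at least two positive and two negative squares, a primitive vector is determined up to isometry by its square and by whether it is characteristic \cite{wall}. We may thus write $M(\frac12)=I_{1,1}\oplus E$ with $v\in I_{1,1}$. Choose a vector of $I_{1,1}$ having product $k-1$ with $v$. Its square is odd, so adding a primitive vector of $E$ makes the square $-1$. In $M$ the resulting $\alpha$ has $\alpha^2=-2$ and $\alpha\cdot v=2k-2$, which contradicts Lemma~\ref{lem:fix}.

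This proves Proposition~\ref{prop:crit}.

\subsection{Embeddings into $\Omega_2$}\label{sec:om2}
An embedding into $\Omega_1$ requires $m=1$. An embedding into $\Omega_2$ requires $m\leq2$ and $T=T'(2)$ with $T'$ even. Suppose that $T$ has this form and that $m=2$, and choose $t\in T$ with $(t+v)/2\in Q$. The embeddings of $Q$ into $\Omega_2$ then come from the primitive embeddings $T'\to U\oplus E$. The wall vectors orthogonal to $T$ are the $(z\pm v)/2$ such that, in $U\oplus E$,
\begin{equation}\label{eq:z}
z\perp T',\qquad z\equiv t \pmod 2,\qquad z^2\geq-2k-4 .
\end{equation}
If $\det T'$ is odd, then $t$ has odd product with some vector of $T'$, so there is no such $z$.

\section{Three Lemmas on Integral Lattices}

We write vectors of $I_{1,r}$ as $(x_0;x_1,\dots,x_r)$, with exponents denoting repeated entries. For $y\in I_{1,10}$ with $y^2>0$, let $\varphi$ be the minimum of $|y\cdot f|$ over the nonzero isotropic vectors $f$. Let $\mu$ be the minimum of $|y\cdot e|$ over the vectors with $e^2=-1$.

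\begin{lemma}\label{lem:ineq}
We have $y^2\geq\frac12\varphi^2+\mu^2$.
\end{lemma}

\begin{proof}
Choose $y=(x_0;x_1,\dots,x_{10})$ in its orbit with $x_0>0$ minimal and $x_1\geq\dots\geq x_{10}\geq0$. Put $x=x_{10}$, $\kappa=(3;1^{10})$, $f=(3;1^9,0)$ and $h=y\cdot f$. The reflections in $(1;1^3,0^7)$ and in $\kappa$ show that $x_0\geq x_1+x_2+x_3$ and $y\cdot\kappa=h-x\geq0$. Also
\[ \varphi\leq\min(h,x_0-x_1),\qquad \mu\leq\min(x,h-x). \]

Suppose that $x_0\geq\frac32\varphi$. The vector $y-x\kappa$ is a nonnegative combination of
\[ (1;0^{10}),\quad(1;1,0^9),\quad(2;1^2,0^8),\quad(3;1^i,0^{10-i})\ \ (3\leq i\leq9). \]
Their products with $f$ are $3$, $2$, $4$ and $9-i$. Their products with $y$ are at least $x_0$, $\varphi$, $2\varphi$ and $(9-i)x_0/3$. Since $f\cdot\kappa=0$, we get
\[ y^2-x(h-x)=y\cdot(y-x\kappa)\geq\tfrac12\varphi\,f\cdot(y-x\kappa)=\tfrac12\varphi h, \]
which gives the inequality.

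Otherwise put $\ell=x_0-\varphi<\frac12\varphi$. For $1\le i\leq9$ we have $x\leq x_i\leq\ell$, so $x_i^2\leq(\ell+x)x_i-\ell x$. Moreover $x_1+\dots+x_9=3x_0-h\leq2\varphi+3\ell$. Hence
\[ y^2-\mu^2\geq\varphi^2-2\ell^2-2\varphi x+6\ell x-2x^2 . \]
The right side is concave in $x$, and it is at least $\frac12\varphi^2$ at $x=0$ and at $x=\ell$.
\end{proof}

If $W$ is hyperbolic and $v\in W$ has square $2$, let $W_v$ be the group $W$ with the form
\[ \la x,y\ra=(x\cdot v)(y\cdot v)-x\cdot y . \]
It is positive definite of determinant $|\det W|$, and $\la x,v\ra=x\cdot v$. In a positive definite lattice, a root means a vector of square $2$. The nonzero $\alpha\in W$ with $\alpha^2\geq-1$ and $|\alpha\cdot v|\leq1$ are exactly the unit vectors of $W_v$ and the roots of $W_v$ having product $\pm1$ with $v$.

\begin{lemma}\label{lem:W}
Let $W=I_{1,10}\oplus\la-j\ra$ with $j\in\{1,2,4\}$, and let $v\in W$ have square $2k>0$. There is a nonzero $\alpha\in W$ with $\alpha^2\geq-1$ and $|\alpha\cdot v|\leq k$.
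\end{lemma}

\begin{proof}
Let $z$ generate $\la-j\ra$. Choose $v=y+\nu z$ in its orbit with $|\nu|$ minimal, and apply Lemma~\ref{lem:ineq} to $y$.

Let $j=2$. For $f\in I_{1,10}$ isotropic, the reflection in $z+f$ replaces $\nu$ by $y\cdot f-\nu$. So $|\nu|\leq\varphi/2$ and $2k=y^2-2\nu^2\geq\mu^2$. The integer $\mu$ is therefore at most $k$.

Let $j=1$. For $e\in I_{1,10}$ with $e^2=-1$, the reflection in $z+e$ replaces $\nu$ by $y\cdot e$. So $|\nu|\leq\mu$ and $2k\geq\varphi^2/2$. Thus there is a primitive isotropic $f\perp z$ with
\begin{equation}\label{eq:f}
0<f\cdot v\leq2\sqrt k ,
\end{equation}
and a suitable vector of $z+\Zz f$ serves as $\alpha$.

Let $j=4$. Then $W=\{x\in I_{1,11}: x\cdot u\text{ is even}\}$ for a vector $u$ of odd square. We use the following remark twice: in $I_{2r}$ or $I_{2r}\oplus E_8$, a vector of odd square has even product with some unit vector.

Assume first that $k\geq2$. By the case $j=1$ there is a primitive isotropic $f\in I_{1,11}$ satisfying \eqref{eq:f}, so that $f\cdot v\leq k$. Up to sign, $f^\perp/\Zz f$ is $I_{10}$ or $I_2\oplus E_8$. There is a vector $e\in W\cap f^\perp$ of square $-1$. Indeed, if $f\notin W$, take any vector of square $-1$ in $f^\perp$ and add $f$ if necessary. If $f\in W$, change $u$ modulo $2$ so that $u\cdot f=0$, and use the remark. A suitable vector of $e+2\Zz f$ now serves as $\alpha$.

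Assume that $k=1$. The lattice $P=(I_{1,11})_v$ is $I_{12}$, $I_4\oplus E_8$ or $D_{12}^+$. Put $u'=(u\cdot v)v-u$. Then $\la x,u'\ra=x\cdot u$, and $\la u',u'\ra=(u\cdot v)^2-u^2$ is odd. In the first two cases the remark gives a unit vector of $P$ lying in $W$. In $D_{12}^+$ the vector $u'$ has half-integral coordinates, and we may assume $v=e_1\pm e_2$. The roots $e_1\pm e_3$ both have product $1$ with $v$, and one of them has even product with $u'$.
\end{proof}

A positive definite genus is called \emph{idoneal} if all its lattices represent~$1$.

\begin{lemma}\label{lem:11}
A positive definite genus of rank $11$ and odd determinant is idoneal if and only if its discriminant bilinear form is that of $\la1\ra$ or $\la3\ra$.
\end{lemma}

\begin{proof}
Consider a lattice of rank $11$ with the discriminant bilinear form of
\[ I_{11},\quad I_{10}\oplus\la3\ra,\quad I_9\oplus A_1^2\quad\text{or}\quad I_7\oplus D_4 . \]
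It is the complement of $R=0$, $A_2$, $A_1^2$ or $D_4$ in a unimodular lattice of rank $11$, $13$, $13$ or $15$. That lattice is the sum of some $I_r$ and one of $0$, $E_8$, $D_{12}^+$, $(E_7^2)^+$, $A_{15}^+$. The last contains no $D_4$. In all other cases some unit vector is orthogonal to $R$: the roots of $R$ involve at most four coordinates of $I_r$, the lattice $I_1$ has no root, and $I_3$ contains no $D_4$. So these four genera are idoneal. By \cite[Table~1]{bsv} there are exactly four idoneal genera of rank $11$.
\end{proof}

\section{The case when only the transcendental lattice is given}

We prove Theorem~\ref{thm:1}. By Sert\"oz's theorem and the first example of \S\ref{sec:ex}, which works for any Enriques involution, (iii) implies (ii). Clearly (ii) implies (i). Assume (i). Then $n$ is odd, and by Sert\"oz's theorem we may take $n\geq3$. Choose an embedding $Q\to\Omega_i$ as in Proposition~\ref{prop:crit}. Since $\Omega_i\subset\Omega_3$, Lemma~\ref{lem:odd}(a) shows that $abc$ is even.

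Suppose that $T=\Zz s\oplus\Zz x$ with $s^2=2$, $x^2=2j$ and $j\in\{1,2,4\}$. By \cite{sertoz}, the complement of any primitive copy of $T$ in $\Lambda^-$ has a vector of square $-2$. So $i\neq1$. Since $s^2=2$, also $i\neq2$.

If $i=3$, then $T$ and $v$ lie in the lattice $\Omega'=I_{3,11}(2)$ of Lemma~\ref{lem:odd}(b). Divide the form by $2$. Then $x$ is a primitive vector of square $j$ in $s^\perp=I_{2,11}$. It is not characteristic, because $j\not\equiv-9\pmod8$. By \cite{wall} its complement is $W=I_{1,10}\oplus\la-j\ra$, and $v\in W$ has square $2k$. The vector given by Lemma~\ref{lem:W} is a wall vector in $W(2)\subset H$, a contradiction.

This proves Theorem~\ref{thm:1}. The assertion of Theorem~\ref{thm:2} about blocked lattices follows from Proposition~\ref{prop:crit}, the inclusions $\Omega_i\subset\Omega_3$ and Lemma~\ref{lem:std}.

\section{The case when $n=3$}

Here $v^2=4$ and $v\cdot Q=\frac4m\Zz$ with $m\in\{1,2,4\}$. We assume that $Q$ is not blocked. If $m=1$, then $X$ is birational to the Hilbert cube of a singular K3 surface, and Theorem~\ref{thm:1} gives the first three exceptions.

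\subsection{The index $m$ is $4$}
Only $\Omega_3$ is available. A vector of $H$ has product with $v$ divisible by $4$, so the wall vectors are the vectors of square $-2$ in $K$. The bilinear form on $Q/2Q$ has a one-dimensional radical, spanned by a class $z\neq v$. Choose $w$ outside the radical with $q(w)=0$ and $w\not\equiv v \pmod 2$. Then the image of $Q_w$ in $Q/2Q$ is spanned by $w$ and $z$.

If $q(z)=0$, then $Q_w$ has no root, and Lemma~\ref{lem:std} gives an embedding without wall vectors.

If $q(z)=1$, then $\det Q\equiv2\pmod4$. Lemma~\ref{lem:std} gives $K=K'(-2)$, where $K'=Q_w(\frac12)\oplus E_8$ has odd determinant $\frac12\det Q$. By Lemmas~\ref{lem:genus} and~\ref{lem:11} we can avoid wall vectors unless $\det Q$ is $2$ or $6$. The only such even ternary lattice is $Q=A_1\oplus A_2$. Here $v$ is the sum of a root from each summand, $T=\la4\ra\oplus\la6\ra$, and $Q_w(\frac12)=I_2\oplus\la3\ra$. So the genus of $K'$ is idoneal.

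For any admissible embedding of this $Q$, the map $Q/2Q\to\bar\Omega$ is injective because $q(z)=1$. So $Q$ is primitive in $\Omega^\vee$, and the discriminant form of $K$ is the sum of those of $\Omega$ and $Q(-1)$. Thus $K$ always lies in the genus just found, and this case is an exception.

\subsection{The index $m$ is $2$ and $T(\frac12)$ is even}
We first fix notation for all cases with $m=2$. Put $\theta=v/2\in Q^\vee$. Choose $w\in Q$ with $\theta\cdot w=1$ such that $t=2w-v$ is part of a basis $t,s$ of $T$. Then $q$ descends to
\[ Q/(\Zz v+2Q)=\{0,s,w,w+s\}. \]
We have $T=T'(2)$ with $T'$ integral, and $T'$ is even exactly when $q(s)=0$. In $T'$ the square of $t$ is $2w^2-2$, and the product of $t$ and $s$ is $w\cdot s$. In particular $\det T'\equiv w\cdot s\pmod2$.

Now let $T'$ be even. If $w\cdot s$ is odd, use \S\ref{sec:om2}. If $w\cdot s$ is even and $q(w)=0$, then $q$ vanishes on $Q$. So $Q$ has no root and $(y-\theta)\cdot w$ is odd for all $y\in Q$. The embedding of Lemma~\ref{lem:std} then has no wall vector.

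If $w\cdot s$ is even and $q(w)=1$, then every vector of $t+2T'$ has square $2$ modulo $8$ in $T'$. We look for an embedding $T'\to U\oplus E$ for which \eqref{eq:z} has no solution. The graph construction of Lemma~\ref{lem:std}, without the parity condition, embeds $T'$ in $U\oplus U$ with complement $T'(-1)$. A solution $z$ would project to a vector of $t+2T'$ of square at most $6$. So we are done unless this class contains a root, which we may then take as $t$.

In that case $T'=\Zz t\oplus\Zz x$. Let $e',f'$ and $e,f$ be standard bases of the two copies of $U$ in $U\oplus E$, and put $z_0=e'-f'$. Embed $T'$ primitively by
\[ t=e'+f',\qquad x=z_0+2e+\nu f+\lambda , \]
where $\lambda\in E_8(-1)$ has square $-2$ or $-4$, and $\lambda$ and $\nu\in\Zz$ are chosen to give $x$ the right square. A solution of \eqref{eq:z} has the form $z=\zeta z_0+2(\xi e+\eta f+\lambda')$ with $\zeta$ odd and $\lambda'\in E_8(-1)$, and so $z^2=-2$. Computing $(z-\xi x)^2$ in two ways gives
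\[ \xi^2x^2-2=(2\lambda'-\xi\lambda)^2-2(\zeta-\xi)^2 . \]
The right side is at most $0$, and it is negative if $\xi$ is odd. Hence $\xi=0$, $\lambda'=0$ and $\zeta=\pm1$. But then $z\cdot x=4\eta\mp2\neq0$. So there is no exception with $T'$ even.

\subsection{The index $m$ is $2$ and $T(\frac12)$ is odd}
Now $q(s)=1$, and only $\Omega_3$ is available.

Suppose that $w\cdot s$ is even. Replacing $w$ by $w+s$ if necessary, assume $q(w)=0$. We have $Q=Q'(2)$ with $Q'$ integral, and the Gram matrix of $v,w,s$ modulo $2$ shows that $\det Q'$ is odd. For the embedding of Lemma~\ref{lem:std}, $v\cdot H=4\Zz$ and $K=(Q'\oplus E_8)(-2)$. By Lemmas~\ref{lem:genus} and~\ref{lem:11} we can avoid wall vectors unless $Q'$ is $I_3$ or $I_2\oplus\la3\ra$. In these two cases $v=(1,1,0)$, and $T$ is $\la2\ra\oplus\la4\ra$ or $\la4\ra\oplus\la6\ra$. Any admissible embedding puts $Q$ inside $\Omega'=I_{3,11}(2)$. By Lemma~\ref{lem:11} the complement of $Q'$ in $I_{3,11}$ represents $-1$. So both cases are exceptions.

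Suppose from now on that $w\cdot s$ is odd, so that $d=\det T'$ is odd. Since $Q$ is not blocked, $q(w)=q(w+s)=0$. Thus $t$ has square $6$ modulo $8$ in $T'$.

Apply Lemma~\ref{lem:std} to $w$. As $Q_w$ has no root, a wall vector is, up to sign, a pair $(\theta,y)$ with $y\cdot w$ odd and $(y-\theta)^2\leq3$. Then $\theta\cdot y\in\{0,1,2\}$. If $\theta\cdot y$ is even, then $y$ or $y-v$ is a root of $T$. If $\theta\cdot y=1$, then $y^2=4$ and $y$ lies in the class of $w+s$.

Assume that $T$ has no root and that the embeddings given by $w$ and $w+s$ both have wall vectors. We get $y_1,y_2$ of square $4$ with $\theta\cdot y_i=1$ and $y_1\cdot y_2$ odd. The vectors $y_1-y_2$ and $y_1+y_2-v$ of $T$ are orthogonal, with squares $8-2y_1\cdot y_2$ and $4+2y_1\cdot y_2$. Both squares must be $6$. As $T'$ is not unimodular, it equals $\la3\ra\oplus\la3\ra$. So the lattices left to consider are
\[ T'=\la3\ra\oplus\la3\ra\qquad\text{and}\qquad T'=\la1\ra\oplus\la d\ra,\quad d\equiv5\pmod8 . \]

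Call a root \emph{isolated} if it is orthogonal to all roots other than itself and its negative. We claim that wall vectors can be avoided if and only if some even positive definite lattice $P$ of rank $12$, with the discriminant bilinear form of $T'$, has an isolated root.

For any admissible embedding, $T$ and $H$ lie in $\Omega'$. So $H=W(2)$, where $W$ is the complement of $T'$ in $I_{3,11}$. For $\alpha\in H$, Lemma~\ref{lem:odd}(b) gives
\[ q(\alpha)\equiv\alpha\cdot w=\tfrac12\,\alpha\cdot v\pmod2 . \]
Hence $P=W_v$ is even. It has odd determinant $d$ and the discriminant bilinear form of $T'$. Moreover $H$ has no wall vector exactly when $v$ is an isolated root of $P$. Conversely, let $P_1$ be another such lattice, with a root $r$. Then $r^\perp\subset P_1$ and $v^\perp\subset P$ have the same discriminant form, hence the same genus. The lattice $P_1$ is the only even overlattice of $r^\perp\oplus\Zz r$ of index two. So Lemma~\ref{lem:genus} gives an embedding with $(W_v,v)\cong(P_1,r)$. This proves the claim.

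For $T'=\la1\ra\oplus\la d\ra$ take $P=x^\perp(-1)$, where $x\in I_{1,12}$ is primitive and characteristic of square $d$. By \cite{vinberg}, a chamber for the reflection group of $I_{1,12}$ is
\[ x_1\geq\dots\geq x_{12}\geq0,\quad x_0\geq x_1+x_2+x_3,\quad 3x_0\geq x_1+\dots+x_{11}. \]
For $x$ in the chamber, the walls through $x$ give simple roots of $P$. In the following table $h$ is odd.
\[
\begin{array}{llll}
x & & x^2 & \text{isolated root}\\ \hline
(3h+2;h^9,3,1,1) & h\geq3 & 12h-7 & (0;0^{10},1,-1)\\
(3h+2;h^9,3,3,1) & h\geq3 & 12h-15 & (3;1^{11},0)\\
(h+6;h,3^9,1,1) & h\geq7 & 12h-47 & (0;0^{10},1,-1)
\end{array}
\]
In each row $x$ lies on the wall of the stated root, and on no wall joined to it in the Coxeter diagram. The table covers every $d\equiv5\pmod8$ other than $5$ and $13$.

There remain $d=5$, $d=13$ and $T'=\la3\ra\oplus\la3\ra$. Let $R$ be $A_4$, $R_{13}$ or $A_2^2$ respectively. Here $R_{13}$ is spanned by $A_3$ and a vector $u$ of square $4$ whose products with the simple roots are $1,0,0$. In each case $R$ has the discriminant form opposite to that of $P$, so $P$ is the complement of $R$ in $E_8^2$ or $D_{16}^+$. We list the possible root systems of $P$.

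For $R=A_4$ they are $A_4+E_8$ and $D_{11}$. For $R=A_2^2$ they are $2A_2+E_8$, $2E_6$ and $D_{10}$. For $R_{13}\subset E_8^2$, the projection of $u$ to $A_3^\perp=D_5\oplus E_8$ has square $13/4$. Up to signs and order it is $(\frac12,\dots,\frac12)$ plus a root of $E_8$, or $(\frac32,\frac12,\dots,\frac12)$. These give $A_4+E_7$ and $A_3+E_8$. For $R_{13}\subset D_{16}^+$, the sublattice $A_3$ occupies three or four coordinates. In the first case all coordinates of $u$ are $\pm\frac12$, which gives $A_{12}$. In the second, $u$ begins with $(\xi+1,\xi,\xi,\xi)$, where $\xi$ is $0$, $-1$ or $-\frac12$. Up to signs and order its other coordinates are $(1^3,0^9)$, $(1,0^{11})$ or $(\frac12,\dots,\frac12)$. These give $A_2+D_9$, $D_{11}$ and $A_{11}$.

None of these root systems has a component $A_1$. So $\la2\ra\oplus\la10\ra$, $\la2\ra\oplus\la26\ra$ and $\la6\ra\oplus\la6\ra$ are exceptions.

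In each of the nine exceptional cases, $m$ and $T$ determine $(Q,v)$, and a reflection of $T$ extends to $Q$. So the Hodge structure on $Q$ is unique up to isometry. The primitive embedding of $Q$ in $\Lambda$ is also unique, and hence each case is a single birational class.

This proves {\bf I}.

\section{The other cases}

Let $V_r$ be the volume of the unit ball in $\Rr^r$. We use $V_{10}>2.5$ and $1.8<V_{11}<1.9$.

\subsection{The determinant is large}
Take an embedding from Lemma~\ref{lem:std}, so that $|\det K|\geq2^8\det Q$, and change the sign of the form on $K$. For $0\leq i\leq2k$, the vectors $\alpha\in H$ with $\alpha\cdot v=i$, if there are any, project onto a coset $C_i$ of $K$. The squares in $C_i$ lie in one class modulo $2$. A wall vector projects to a vector of square $\tau$ with $0<\tau\leq k+2$.

Average over the adelic isometries $\gamma$ of Lemma~\ref{lem:genus}. By the Siegel--Weil formula \cite{weil}, the mean number of vectors of square $\tau$ in $\gamma C_i$ is
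\[ \tfrac{11}2V_{11}\,\tau^{9/2}\,|\det K|^{-1/2}\prod_p\sigma_p(\tau). \]
Here $\sigma_p$ is the density of the distribution of squares on the $p$-adic closure of $C_i$. Since $C_i$ has $E_8(2)$ as an orthogonal summand, $\sigma_p$ is the convolution of the density for $E_8(2)$ with a probability measure. The density for $E_8(2)$ is at most $(1-p^{-4})/(1-p^{-3})$, multiplied by $4$ if $p=2$. So the product is at most $4\zeta(3)/\zeta(4)<4.5$.

For each $i$, the sum of $\frac{11}2\tau^{9/2}$ over the relevant $\tau$ is at most $\frac12(k+4)^{11/2}$. There are fewer than $2(k+4)$ values of $i$. Hence the mean number of wall vectors with $\alpha\cdot v\geq0$ is at most
\[ \frac{4.5\cdot1.9}{16}\cdot\frac{(k+4)^{13/2}}{\sqrt{\det Q}} . \]
This is less than $1$ when $\det Q\geq(k+4)^{13}$, so some embedding has no wall vector.

This proves {\bf II}.

\subsection{The dimension is large}
The conditions in {\bf III} are sufficient by Theorem~\ref{thm:1} and \S\ref{sec:om2}. For the converse let $k\geq2^{20}\det T$.

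We first show that every embedding into $\Omega_3$ has a wall vector, using Cassels' descent for small zeros of quadratic forms. The lattice $H$ has rank $12$, and $|\det H|\leq2^{10}\det T$. Choose an isotropic $f\in H$ with $\varphi=f\cdot v$ positive and minimal. For $x\in H\setminus\Zz f$, let $\epsilon$ be the projection of $x$ to $v^\perp$ along $f$. The vector $(x\cdot f)x-\frac12x^2f\in H$ is isotropic, and its product with $v$ is $-\frac12\epsilon^2\varphi>0$. So $-\epsilon^2\geq2$. The projection of $H$ is a lattice of rank $11$ and covolume $\sqrt{4k|\det H|}/\varphi$, and it packs balls of radius $1/\sqrt2$. Therefore
\[ \varphi^2\leq2^{11}V_{11}^{-2}\cdot4k|\det H|\leq4k\cdot2^{20}\det T\leq4k^2 , \]
and $f$ is a wall vector.

So if $X$ birationally covers an Enriques manifold, the embedding of Proposition~\ref{prop:crit} goes into $\Omega_1$ or $\Omega_2$. If $m=1$, then \eqref{eq:S} holds by Theorem~\ref{thm:1}. Otherwise $m=2$, we are in the situation of \S\ref{sec:om2}, and we must show that $\det T'$ is odd.

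If it is even, then $t$ is orthogonal to $T'$ modulo $2$. So $t$ is congruent modulo $2$ to a vector $z$ of the complement $K'$ of $T'$ in $U\oplus E$. Let $2\leq\lambda_1\leq\dots\leq\lambda_{10}$ be the squared successive minima of $K'(-1)$. Minkowski's second theorem gives $2^9\lambda_{10}\leq2^{20}V_{10}^{-2}\det T'$. Reducing $z$ modulo $2K'$, we may assume
\[ -z^2\leq\lambda_1+\dots+\lambda_{10}\leq2^{10}\det T . \]
Then $z$ satisfies \eqref{eq:z}, a contradiction.

This proves {\bf III} and finishes the proof of Theorem~\ref{thm:2}.

\smallskip
It follows that the number of exceptions is unbounded. Let $p$ be an odd prime with $2k\equiv-p\pmod{p^2}$, and put
\[ Q=\begin{pmatrix}4k&4k/p\\4k/p&(4k+2p)/p^2\end{pmatrix}\oplus\la2\ra , \]
with $v$ the first basis vector. This lattice is not blocked, $m=p$, and $T=\la2p\ra\oplus\la2\ra$. By {\bf III} it is an exception once $k$ is large. The congruence can be imposed for any finite set of odd primes at once.

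\subsection{The Picard number is arbitrary}
The first assertion of Theorem~\ref{thm:3} follows from Proposition~\ref{prop:crit} and the inclusions $\Omega_i\subset\Omega_3$.

Suppose that $Q$ has an admissible embedding and that $X$ does not birationally cover an Enriques manifold. A wall vector $\alpha\in H$ gives the nonzero vector $4k\alpha-(\alpha\cdot v)v\in K$, whose square is at least $-16k^2(k+2)$. By Lemma~\ref{lem:genus}, every lattice in the genus of $K(-1)$ therefore has minimum at most $16k^2(k+2)$.

This bounds $|\det K|$ in terms of $k$. Indeed, the greatest common divisor of the inner products is bounded, so it suffices to consider primitive forms. Rank one is clear. In rank two the number of classes with a given determinant and bounded minimum is bounded, while the number of classes in a genus tends to infinity with the determinant \cite{chowla}. In each rank at least three, the genera of pairwise inequivalent primitive forms equidistribute in the space of forms up to scaling \cite[\S3]{emmv}. So all but finitely many of them meet a fixed compact set, on which the minimum is comparable to the determinant raised to the power $1/\mathrm{rank}\,K$.

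Hence $|\det Q|\leq2^{10}|\det K|$ is bounded. There are only finitely many such $Q$, and each has finitely many orbits of vectors of square $4k$.

This proves Theorem~\ref{thm:3}.

\smallskip
Finally, write $v^\perp=\Lambda^-\oplus\Zz\delta\subset\Omega$ with $(v+\delta)/4k\in\Omega$, and let $p\nmid2k$ be a prime. The quadratic space $v^\perp/pv^\perp$ has dimension $13$, so it has a totally isotropic subspace of dimension six. Lift a basis of this subspace to vectors spanning a negative definite space, with the first vector $z$ congruent to $\delta$ modulo $4k$. Let $T$ be their complement in $v^\perp$.

The vector $(v+z)/4k\in\Omega$ is orthogonal to $T$ and has product $1$ with $v$, so $T\oplus\Zz v$ is primitive in $\Omega$. The lattice $T$ has signature $(2,5)$, so it is the transcendental lattice of a K3 surface $S$ of Picard number $15$. Its discriminant group has length six at $p$, so $T$ has no primitive embedding in $\Lambda^-$, and $S$ covers no Enriques surface. Yet by Theorem~\ref{thm:3}, $S^{[n]}$ birationally covers an Enriques manifold for all large $p$.

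\begin{thebibliography}{99}

\bibitem{bht} A. Bayer, B. Hassett, Y. Tschinkel, \emph{Mori cones of holomorphic symplectic varieties of K3 type}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).

\bibitem{bm} A. Bayer, E. Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. 198 (2014).

\bibitem{bns} S. Boissi\`ere, M. Nieper-Wi{\ss}kirchen, A. Sarti, \emph{Higher dimensional Enriques varieties and automorphisms of generalized Kummer varieties}, J. Math. Pures Appl. 95 (2011).

\bibitem{bsv} S. Brandhorst, S. Sonel, D. C. Veniani, \emph{Idoneal genera and K3 surfaces covering an Enriques surface}, arXiv:2003.08914.

\bibitem{chowla} S. Chowla, \emph{An extension of Heilbronn's class-number theorem}, Quart. J. Math. 5 (1934).

\bibitem{cs} J. H. Conway, N. J. A. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

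\bibitem{emmv} M. Einsiedler, G. Margulis, A. Mohammadi, A. Venkatesh, \emph{Effective equidistribution and property $(\tau)$}, J. Amer. Math. Soc. 33 (2020).

\bibitem{fmos} L. Flapan, E. Macr\`i, K. O'Grady, G. Sacc\`a, \emph{The geometry of antisymplectic involutions, I}, Math. Z. 300 (2022).

\bibitem{huy} D. Huybrechts, \emph{The K3 category of a cubic fourfold}, Compos. Math. 153 (2017).

\bibitem{hs} D. Huybrechts, P. Stellari, \emph{Equivalences of twisted K3 surfaces}, Math. Ann. 332 (2005).

\bibitem{keum} J. H. Keum, \emph{Every algebraic Kummer surface is the K3-cover of an Enriques surface}, Nagoya Math. J. 118 (1990).

\bibitem{lee} K. Lee, \emph{Which K3 surfaces with Picard number 19 cover an Enriques surface}, Bull. Korean Math. Soc. 49 (2012).

\bibitem{mm} E. Macr\`i, G. Mongardi, \emph{The classification of Enriques manifolds of $\Kn$-type}, arXiv:2612.39645.

\bibitem{galois} E. Markman, \emph{Modular Galois covers associated to symplectic resolutions of singularities}, J. Reine Angew. Math. 644 (2010).

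\bibitem{markman} E. Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in Complex and differential geometry, Springer Proc. Math. 8, 2011.

\bibitem{mongardi} G. Mongardi, \emph{A note on the K\"ahler and Mori cones of hyperk\"ahler manifolds}, Asian J. Math. 19 (2015).

\bibitem{namikawa} Y. Namikawa, \emph{Deformation theory of singular symplectic $n$-folds}, Math. Ann. 319 (2001).

\bibitem{nikulin} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).

\bibitem{os} K. Oguiso, S. Schr\"oer, \emph{Enriques manifolds}, J. Reine Angew. Math. 661 (2011).

\bibitem{ohashi} H. Ohashi, \emph{On the number of Enriques quotients of a K3 surface}, Publ. Res. Inst. Math. Sci. 43 (2007).

\bibitem{ry} Z. Reichstein, B. Youssin, \emph{Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties}, with an appendix by J. Koll\'ar and E. Szab\'o, Canad. J. Math. 52 (2000).

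\bibitem{sertoz} A. S. Sert\"oz, \emph{Which singular K3 surfaces cover an Enriques surface}, Proc. Amer. Math. Soc. 133 (2005); arXiv:math/0205282.

\bibitem{vinberg} \`E. B. Vinberg, \emph{On groups of unit elements of certain quadratic forms}, Math. USSR Sb. 16 (1972).

\bibitem{wall} C. T. C. Wall, \emph{On the orthogonal groups of unimodular quadratic forms}, Math. Ann. 147 (1962).

\bibitem{weil} A. Weil, \emph{Sur la formule de Siegel dans la th\'eorie des groupes classiques}, Acta Math. 113 (1965).

\bibitem{yoshioka} K. Yoshioka, \emph{Moduli spaces of twisted sheaves on a projective variety}, Adv. Stud. Pure Math. 45 (2006).

\end{thebibliography}

\end{document}
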